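\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Zbar}{\overline{Z}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\OC}{\mathrm{OC}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Ifr}{I^{\mathrm{fr}}}

\begin{document}
\title{Osculating curves on smooth projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety and let $Y\subset X$ be an irreducible hypersurface which is not uniruled. We prove a recursive formula, and a closed one, for the number of rational curves of a given class osculating $Y$ at a general point. The recursion is due to Muratore when $X$ is homogeneous and $Y$ is general, very ample and without rational curves. We show that it needs no positivity or genericity assumption, once the descendant invariant of $X$ is replaced by the same integral over the closure of the free curves. For an arbitrary irreducible hypersurface the formula is an upper bound, and we determine exactly when it is attained.
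\end{abstract}
\maketitle

\section{Introduction}

Gromov--Witten theory attaches a number to almost every enumerative problem about rational curves. On a homogeneous variety this number often answers the problem. On other varieties it may contain contributions of reducible curves that cannot be smoothed, and it is not even clear that the true answer is independent of the constraints. We study a classical problem for which the true answer can be found on every smooth projective variety.

At a general point of a general surface of degree at least $4$ in $\PP^3$ there are two lines with contact order $3$ (Salmon \cite{Sal}) and $27$ conics with contact order $7$ (Darboux \cite{Dar}). Muratore \cite{Mur} placed these facts in the following setting. Throughout, $X$ is a smooth complex projective variety of dimension $n\ge2$. For $\beta\in H_2(X,\mathbb Z)$ we put $c_\beta:=c_1(X)\cdot\beta$.

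\begin{defn}
Let $Y\subset X$ be an irreducible hypersurface and let $y$ be a smooth point of $Y$. An \emph{osculating curve} of class $\beta$ at $y$ is a pointed map $f:(\PP^1,p)\to(X,y)$ of class $\beta$, birational onto its image, such that $f(\PP^1)\not\subset Y$ and $\mathrm{ord}_pf^*Y\ge c_\beta-1$. We write $\OC(\beta,X,Y)$ for the number of these maps, up to isomorphism, at a general point $y\in Y$.
\end{defn}

Thus the contact is measured along one marked branch, as in the moduli spaces used in \cite{Mur}. The main theorem of that paper computes this number recursively from the one-point descendant invariants of $X$. It applies when $X$ is homogeneous and $Y$ is a general smooth very ample hypersurface containing no rational curve.

To remove these hypotheses, let $\Fbar_\beta\subset\Mbar_{0,1}(X,\beta)$ be the closure of the locus of free maps $\PP^1\to X$. Using its ordinary fundamental class, we define the \emph{free descendant}
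\[
\Ifr_\beta:=\int_{[\Fbar_\beta]}\ev^*(\mathrm{pt})\,\psi^{c_\beta-2}.
\]

\begin{thm}\label{thm:main}
Let $X$ be any smooth projective variety, let $c_\beta\ge2$, and let $Y\subset X$ be any irreducible hypersurface which is not uniruled. Then the osculating curves of class $\beta$ at a general point of $Y$ form a finite reduced scheme. Their number does not depend on $Y$. Denoting it by $\OC(\beta,X)$, we have
\begin{equation}\label{eq:rec}
\OC(\beta,X)=(c_\beta-2)!\,\Ifr_\beta-\sum_{\substack{r\ge2\\ \beta_1+\dots+\beta_r=\beta}}\frac{(c_\beta-2)!}{(c_\beta-r)!\,r!}\prod_{i=1}^r(c_{\beta_i}-1)\OC(\beta_i,X)
\end{equation}
and
\begin{equation}\label{eq:closed}
\OC(\beta,X)=\sum_{\substack{r\ge1\\ \beta_1+\dots+\beta_r=\beta}}\frac{(-1)^{r-1}(c_\beta-1)^{r-2}}{r!}\prod_{i=1}^r(c_{\beta_i}-1)!\,\Ifr_{\beta_i}.
\end{equation}
The sums run over ordered decompositions into effective classes with $c_{\beta_i}\ge2$.
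\end{thm}

The hypersurface may be singular, rigid or not nef. The variety $X$ may contain rational curves of negative anticanonical degree. If $X$ is homogeneous, or just Fano, then $\Ifr_\beta$ is the usual descendant and \eqref{eq:rec} is Muratore's recursion. If $X$ is toric, then $\Ifr_\beta$ is zero or the inverse of a product of factorials, so that \eqref{eq:closed} is explicit.

The next result treats all irreducible hypersurfaces and gives the optimal hypothesis for each class. Let $\Fbar^*_\beta\subset\Fbar_\beta$ be the closure of the locus of free maps that are birational onto their image.

\begin{thm}\label{thm:all}
For every irreducible hypersurface $Y\subset X$ and every class with $c_\beta\ge2$,
\[
\OC(\beta,X,Y)\le\OC(\beta,X).
\]
The inequality is strict if and only if a general point of $Y$ lies on a curve $R\subset Y$ which is a component of the image of a stable map in $\Fbar^*_\beta$.
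\end{thm}

For instance, a hypersurface of $\PP^n$ has the predicted number of osculating curves of degree $d$ if and only if it is not covered by rational curves of degree at most $d$. We do not compute the deficit when the inequality is strict. It is not determined by the class of $Y$, even for smooth very ample curves in $\PP^1\times\PP^1$ (Example \ref{ex:uniruled}). Nor can $\Ifr_\beta$ be replaced by Gromov--Witten invariants in general, because $\OC(\beta,X)$ is not a deformation invariant (Example \ref{ex:hirz}).

Let us mention related work. McDuff and Siegel \cite{McS} defined counts of curves with a local tangency constraint on semipositive symplectic manifolds, using generic almost complex structures. Mikhalkin and Siegel \cite{MiS} obtained a recursion of the shape \eqref{eq:rec} for virtual counts on closed symplectic manifolds, and Siegel \cite{Sie} solved it for $\PP^2$ as a sum over trees. The inversion of series leading to \eqref{eq:closed} is the one that relates mirror maps to two-point relative invariants of an anticanonical divisor \cite{GRZ,You}. These results concern deformation invariants. Ours concern the algebraic curves on a given pair $(X,Y)$, and their number is in general different. Curves highly tangent to a general divisor on an arbitrary variety were constructed and degenerated by Jovinelly, Lehmann and Riedl \cite{JLR}, for the purposes of bend-and-break.

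As in \cite{Mur}, we raise the contact order one step at a time, following Gathmann \cite{Gat}. The difficulty is that the boundary of $\Fbar_\beta$ may involve curves on which $c_1(X)$ is not positive, so the usual dimension counts fail. We replace them by a count of the zeros of a Jacobian, together with Hartogs' theorem (Proposition \ref{prop:key}).

Section \ref{sec:moduli} fixes the notation, and Section \ref{sec:osc} proves transversality at a general point of any hypersurface. Section \ref{sec:limits} studies limits of free maps. Theorems \ref{thm:main} and \ref{thm:all} are proved in Sections \ref{sec:rec} and \ref{sec:all}. Section \ref{sec:app} gives applications and examples.

\section{Moduli Space of Free Maps}\label{sec:moduli}

We refer to \cite{FP} for stable maps and to \cite[Chapter II]{Kol} for free curves. Moduli spaces are regarded as stacks, and local arguments take place in their analytic charts. On $\Mbar_{0,1}(X,\beta)$ we have the evaluation map $\ev$, the cotangent line bundle $\mathbb L$ at the marked point, and $\psi=c_1(\mathbb L)$. A subscript $y$ denotes the fiber of $\ev$ over $y$. When $\beta$ is fixed we write $c=c_\beta$.

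A nonconstant map $f:\PP^1\to X$ is \emph{free} if $H^1(f^*T_X(-1))=0$. Free maps form a smooth open substack $F_\beta\subset\Mbar_{0,1}(X,\beta)$ of dimension $n+c-2$. More generally, suppose that all noncontracted components of a stable map $(C,p,f)$ are free. Then $H^1(C,f^*T_X(-p))=0$. So at this point $\ev$ is smooth, and its fiber is smooth over the deformation space of $(C,p)$. In particular $\Fbar_\beta$ and $\Mbar_{0,1}(X,\beta)$ coincide near it.

Let $Y\subset X$ be an irreducible hypersurface. Near a smooth point of $Y$ we use a chart of $X$ with coordinates $(x_1,\dots,x_{n-1},s)$, where $Y=\{s=0\}$. For a fixed polarization, only finitely many effective classes have degree at most that of $\beta$. A \emph{general} point of $Y$ is a smooth point that is general with respect to all of them.

\begin{defn}
Let $(C,p,f)$ be a stable map of nonzero class such that $f(p)$ is a smooth point of $Y$. Its \emph{core} is the connected component of $f^{-1}(f(p))$ containing $p$. Its \emph{teeth} are the noncontracted components $C_1,\dots,C_r$ meeting the core, say at $p_1,\dots,p_r$. Its \emph{tails} are the connected components of the closure of the rest of $C$. We put
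\[
m_i:=\mathrm{ord}_{p_i}(s\circ f|_{C_i})\in\{1,2,\dots,\infty\},\qquad \mu:=m_1+\dots+m_r,
\]
and call $\mu$ the \emph{contact} of $f$.
\end{defn}

By stability, $r=1$ exactly when the core is the point $p$, and no tail is contracted by $f$.

Suppose that $\mu<\infty$. Choose a coordinate $w_i$ on $C_i$ centered at $p_i$, and let $\Omega$ be the union of the core and of small discs $\{|w_i|\le\varepsilon\}$. On the domain of a nearby stable map $f'$, the $r$ circles $|w_i|=\varepsilon$ persist. They bound a region $\Omega'$ which contains $p$ and is mapped into the chart. If the domain is smooth, then $\Omega'$ is a sphere with $r$ holes.

\begin{lem}\label{lem:arg}
Let $f'$ be close to $f$, with its marked point on a noncontracted component $C'$, and let $s'$ be a holomorphic function close to $s$. Then
\[
\mathrm{ord}_p(s'\circ f'|_{C'})\le\sum_{i\in S}m_i\le\mu,
\]
where $S$ indexes the circles lying on $C'$.
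\end{lem}

\begin{proof}
The function $s'\circ f'$ has winding number $m_i$ along the $i$-th circle. The set $S$ is not empty, because $C'$ is not mapped into the chart. Apply the argument principle to $C'\cap\Omega'$.
\end{proof}

\section{Osculating Curves}\label{sec:osc}

In this section and the next, $Y$ is an arbitrary irreducible hypersurface.

Let $B$ be a small open subset of the smooth locus of $Y$. Consider a family of germs of curves $w\mapsto\Phi(b,w)$, for $b\in B$, with $\Phi(b,0)=b$ and contact exactly $m$. In the chart,
\[
\Phi(b,w)=\bigl(b+O(w),\ a(b)w^m+O(w^{m+1})\bigr),\qquad a(b)\ne0,
\]
and therefore
\begin{equation}\label{eq:jac}
\det\frac{\partial\Phi}{\partial(b,w)}=m\,a(b)\,w^{m-1}+O(w^m).
\end{equation}
This computation will take the place of any genericity assumption on $Y$.

\begin{prop}\label{prop:trans}
Let $y\in Y$ be general, and let $f:(\PP^1,p)\to(X,y)$ have class $\beta$ and contact $m<\infty$.
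\begin{enumerate}
\item The map $f$ is free and $m\le c-1$.
\item On the space of maps $g:(\PP^1,p)\to(X,y)$, the Taylor coefficients of $s\circ g$ at $p$ of orders $1,\dots,m$ have independent differentials at $f$.
\item If $m=c-1$, then $f$ is birational onto its image.
\end{enumerate}
\end{prop}

\begin{proof}
Only finitely many $m$ occur, since $m\le Y\cdot\beta$. For each of them, the maps with contact $m$ at a smooth point of $Y$ form a finite union of smooth locally closed subvarieties of $\mathrm{Mor}(\PP^1,X)$. By generic smoothness, evaluation at $p$ is a submersion to $Y$ on each of these, at all points over $y$. So $f$ belongs to a family $\Phi:B\times\PP^1\to X$ as above.

Let $E$ be the kernel of the surjection $ds:f^*T_X\to\OO_p/\mm_p^m$. It is the local log tangent sheaf of \cite{JLR}, and has degree $c-m$. It contains the sections $\partial\Phi/\partial b_j$ and the image of $T_{\PP^1}(-p)$. We obtain a map
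\[
\OO^{\oplus(n-1)}\oplus\OO(1)\longrightarrow E,
\]
which is generically an isomorphism by \eqref{eq:jac}. Hence $c-m\ge1$ and $H^1(E(-p))=0$. Now the sequence
\[
0\to E(-p)\to f^*T_X(-p)\to\mm_p/\mm_p^{m+1}\to0
\]
shows that $H^1(f^*T_X(-p))=0$ and that $H^0(f^*T_X(-p))$ surjects onto $\mm_p/\mm_p^{m+1}$. This proves (1) and (2).

If $f$ has degree $k$ onto its image, then (1), applied to the normalization of the image, gives $m\le k(c/k-1)=c-k$. This proves (3).
\end{proof}

Since $F_{\beta,y}$ is smooth of dimension $c-2$, the osculating curves at $y$ are reduced isolated solutions of the $c-2$ tangency equations. They have no automorphisms. In particular $\OC(\beta,X,Y)$ is finite, and it vanishes if $c<2$.

\section{Limits of Free Maps}\label{sec:limits}

We first show that a family of local biholomorphisms cannot develop bubbles along a hypersurface. For other extension theorems about locally biholomorphic maps, see \cite{Iva}. We denote by $\Delta$ a disc with coordinate $t$.

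\begin{lem}\label{lem:hartogs}
Let $U\subset\CC^n$ be a neighborhood of $0$, let $H\subset U$ be a hypersurface, and let
\[
\Phi:(U\times\Delta)\setminus(H\times\{0\})\longrightarrow X
\]
be holomorphic. Suppose that the partial differential $d_U\Phi$ is everywhere invertible, and that $\Phi(\cdot,0)$ extends to a holomorphic map $\Phi_0:U\to X$. Then $\Phi$ extends holomorphically to a neighborhood of $(0,0)$.
\end{lem}

\begin{proof}
The vector field $\xi=\partial_t-(d_U\Phi)^{-1}(\partial_t\Phi)$ satisfies $d\Phi(\xi)=0$. It is holomorphic outside a subset of codimension two, so it extends to $U\times\Delta$ by Hartogs' theorem. Let $\theta(u,t)$ be the image of $(u,0)$ under its flow at time $t$. Then $\theta$ is biholomorphic near $(0,0)$ and preserves $t$. For $u\notin H$ the orbit of $(u,0)$ avoids $H\times\{0\}$, so $\Phi(\theta(u,t))=\Phi_0(u)$. Hence $\Phi_0\circ\mathrm{pr}_U\circ\theta^{-1}$ extends $\Phi$.
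\end{proof}

On a Fano variety the following statement is immediate from Proposition \ref{prop:trans}, because tails have positive anticanonical degree. For limits of free maps it is true on every variety.

\begin{prop}\label{prop:key}
Let $y\in Y$ be general, and let $(C,p,f)\in\Fbar_{\beta,y}$ have $r$ teeth and contact $\mu<\infty$. Then
\[
\mu+r\le c.
\]
If equality holds, then there are no tails and every tooth is an osculating curve.
\end{prop}

\begin{proof}
\emph{Step 1: a family.} Divide the part of $\Fbar_\beta$ over the smooth locus of $Y$ into finitely many irreducible strata, on which the dual graph, the classes of the components and the $m_i$ are constant. As $y$ is general, the stratum of $f$ dominates $Y$. It suffices to prove the inequality, and the absence of tails in case of equality, for one member of this stratum.

In an \'etale chart, choose a subvariety $B'$ of the stratum which is generically finite and dominant over $Y$. The components of $\Fbar_\beta$ have dimension at least $n$, and $F_\beta$ is dense. So $B'$ is a divisor in an irreducible subvariety that meets $F_\beta$. Normalize this subvariety and take a neighborhood of a general point of a divisor over $B'$. We get a family of stable maps
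\[
\mathcal C\to B\times\Delta,\qquad\Phi:\mathcal C\to X,
\]
where $B$ is an open subset of $Y$. The member over $(b,0)$ lies in the stratum and sends $p$ to $b$, and the members with $t\ne0$ have domain $\PP^1$. We shrink $B$ and $\Delta$ freely.

\emph{Step 2: the inequality.} For $t\neq0$, let $\mathcal C_t$ be the $n$-fold over $B\times\{t\}$. The Jacobian of $\Phi_t:\mathcal C_t\to X$ is a section of $K_{\mathcal C_t}\otimes\Phi_t^*K_X^{-1}$. This line bundle has degree $c-2$ on each curve of the family.

On the region $\Omega'$ of such a curve, the Jacobian is the holomorphic $1$-form $\eta$ defined by
\[
\Phi_t^*(dx_1\wedge\dots\wedge dx_{n-1}\wedge ds)=db_1\wedge\dots\wedge db_{n-1}\wedge\eta.
\]
Near the $i$-th boundary circle write $\eta=h_i\,dw_i/w_i$. Apply \eqref{eq:jac} to the family of $i$-th teeth over $B\times\{0\}$. It shows that, for $\varepsilon$ small and then $t$ small, $h_i$ has no zero on the circle and has winding number $m_i$. By the Poincar\'e--Hopf formula, the number of zeros of $\eta$ in $\Omega'$ is
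\[
\sum_i m_i-\chi(\Omega')=\mu+r-2.
\]
This is at most $c-2$, as required.

\emph{Step 3: the case of equality.} If $\mu+r=c$, then for $t\ne0$ all zeros of the Jacobian lie in $\Omega'$. Suppose that a tail is attached to the tooth $C_i$.

Choose three disjoint sections of $\mathcal C$ through general points of $C_i$. Stabilization with respect to them is a morphism $\rho:\mathcal C\to\PP^1\times B\times\Delta$. It is an isomorphism for $t\neq0$, and near the points of $C_i$ that are not nodes. For $t=0$ it contracts the other components. Choose a fiber coordinate $z$ such that our family of tails is contracted onto $\{z=t=0\}$. Let $D$ be a small disc around $z=0$, away from the image of $\Omega'$ and from the other nodes. Then $\Phi\circ\rho^{-1}$ is holomorphic on
\[
(D\times B\times\Delta)\setminus\{z=t=0\},
\]
and its restriction to $t=0$ extends to $D\times B$.

Its Jacobian with respect to $(z,b)$ has no zeros for $t\ne0$. By \eqref{eq:jac}, it is not identically zero on the connected hypersurface $t=0$. Its zero locus, being a divisor, is therefore empty. By Lemma \ref{lem:hartogs}, $\Phi$ factors through $\rho$ near the tail. So $\Phi$ contracts the tail, contrary to stability.

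Thus there are no tails. If $\beta_i$ is the class of $C_i$, we get $\sum(m_i+1)=\sum c_{\beta_i}$. By Proposition \ref{prop:trans}, $m_i=c_{\beta_i}-1$ for all $i$ and each tooth is osculating.
\end{proof}

\section{Recursive Formula}\label{sec:rec}

In this section $Y$ is not uniruled and $y\in Y$ is general. Then every map in $\Mbar_{0,1}(X,\beta)_y$ has finite contact.

For $1\le m\le c-1$, let $Z_m\subset\Mbar_{0,1}(X,\beta)_y$ be the locus of maps with irreducible domain and contact at least $m$. By Proposition \ref{prop:trans}, it is contained in $F_\beta$ and is smooth of pure dimension $c-1-m$. On its closure $\Zbar_m$, the $m$-th Taylor coefficient of $s\circ f$ at $p$ is a section $\sigma_m$ of $\mathbb L^{\otimes m}$. For $m\le c-2$, the zero scheme of $\sigma_m$ in $Z_m$ is the reduced divisor $Z_{m+1}$.

For a closed substack $W$ of pure dimension we put
\[
\deg W:=\int_{[W]}\psi^{\dim W}.
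\]
In particular $\deg\Zbar_{c-1}=\OC(\beta,X,Y)$.

\begin{defn}
Take an unordered collection of $r\ge2$ osculating curves at $y$, with repetitions allowed, whose classes add up to $\beta$. Attaching them to a contracted stable curve that carries $p$ defines a map $\Mbar_{0,r+1}\to\Fbar_{\beta,y}$. Its image is a \emph{comb locus}. Its members with irreducible core are \emph{combs}.
\end{defn}

A comb locus has dimension $r-2$, and its members have contact $c-r$. Since $\int_{\Mbar_{0,r+1}}\psi_1^{r-2}=1$, its degree is $1/|\Gamma|$, where $\Gamma$ is the group of permutations of equal teeth.

Let $W\subset\Fbar_{\beta,y}$ be an integral closed substack, whose general member has $r$ teeth and contact $\mu$. We define its \emph{weight} by
\[
\wt(W):=\dim W+\mu+\min(r,2).
\]

\begin{lem}\label{lem:weight}
If $\deg W\ne0$, then $\wt(W)\le c$. If moreover $\wt(W)=c$, then either the general member of $W$ has irreducible domain, or $W$ is a comb locus.
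\end{lem}

\begin{proof}
Suppose that $r\ge2$. Then $W$ lies in the image of a finite gluing map from some product $\Mbar_{0,r+1}\times\prod_i\Mbar_{0,1}(X,\gamma_i)_y$. On this product $\psi$ comes from the first factor. So $\deg W\ne0$ forces $\dim W\le r-2$, and Proposition \ref{prop:key} gives $\wt(W)\le\mu+r\le c$. In case of equality, $W$ has dimension $r-2$ and lies in the finite union of the comb loci with $r$ teeth. Hence it is one of them.

Suppose that $r=1$. We use induction on $\dim W$, the case of dimension zero being Proposition \ref{prop:key}. The $\mu$-th Taylor coefficient of $s\circ f$ is a nonzero section of $\mathbb L^{\otimes\mu}$ on $W$. Its divisor has degree $\mu\deg W\ne0$, so it has a component $W'$ of nonzero degree. Let $r'$ and $\mu'$ be the invariants of $W'$. If $r'=1$, then $\mu'\ge\mu+1$. If $r'\ge2$, then $\mu'\ge\mu$ by Lemma \ref{lem:arg}. In both cases
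\[
\wt(W)\le\wt(W')\le c.
\]

Assume that $\wt(W)=c$. If $r'=1$, the general member of $W'$ has irreducible domain, and this is an open condition. If $r'\ge2$, then $W'$ is a comb locus and $\mu'=\mu$. Take a general member of $W$ close to a comb of $W'$. By Lemma \ref{lem:arg}, its component through $p$ carries all the $r'$ circles. So every node of the comb has been smoothed, and the domain is again irreducible.
\end{proof}

The multiplicity in the next lemma is the one found by Gathmann \cite{Gat} for very ample hypersurfaces. We give a local proof that applies to any $Y$.

\begin{lem}\label{lem:mult}
Let $W$ be a comb locus whose teeth have contacts $m_1,\dots,m_r$, and let $m=\sum m_i=c-r$. Then $W$ is a divisor in $\Zbar_m$, and $\sigma_m$ vanishes along it to order $m_1\cdots m_r$.
\end{lem}

\begin{proof}
Let $V$ be a small chart of $\Mbar_{0,1}(X,\beta)_y$ at a comb of $W$. It is smooth of dimension $c-2$, and submersive over the deformation space of the domain. So we may describe the domains by equations
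\[
(z-z_i)w_i=u_i,\qquad i=1,\dots,r.
\]
Here $z$ is a coordinate on the core with $p=\infty$, $z_1=0$ and $z_2=1$, and $z_3,\dots,z_r,u_1,\dots,u_r$ are part of a coordinate system on $V$.

Let $a_{ij}$ be the coefficient of $w_i^j$ in the Laurent expansion of $s\circ f$ along $|w_i|=\varepsilon$. It is a holomorphic function on $V$. On $\{u_1=\dots=u_r=0\}$ it is the $j$-th Taylor coefficient on the $i$-th tooth. So $a_{im_i}$ is a unit. By Proposition \ref{prop:trans}(2), the $c-2r$ functions $a_{ij}$ with $1\le j<m_i$ complete the coordinate system.

Consider the open set $V^\circ=\{u_1\cdots u_r\ne0\}$. Since $s\circ f$ vanishes at $z=\infty$, Cauchy's formula on $\Omega'$ gives
\[
s\circ f=\sum_{i=1}^r\sum_{j\ge1}a_{ij}\,u_i^j\,(z-z_i)^{-j}.
\]
A point of $V^\circ$ lies in $Z_m$ and has $\sigma_m=\lambda$ if and only if $s\circ f=\lambda z^{-m}+O(z^{-m-1})$. Equivalently, for every polynomial $q$ of degree less than $m$, the coefficient of $z^{-1}$ in the expansion of $q\cdot(s\circ f)$ at infinity is $\lambda$ times the coefficient of $z^{m-1}$ in $q$.

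We test this on the basis $q_{ij}$, $1\le j\le m_i$, defined by
\[
q_{ij}\equiv(z-z_i)^{j-1}\bmod(z-z_i)^{m_i},\qquad q_{ij}\equiv0\bmod(z-z_l)^{m_l}\quad(l\ne i).
\]
Let $\kappa_{ij}$ be the coefficient of $z^{m-1}$ in $q_{ij}$. Note that $\kappa_{im_i}=\prod_{l\ne i}(z_i-z_l)^{-m_l}$ is a unit. The conditions become
\begin{equation}\label{eq:local}
a_{ij}u_i^j+\sum_{l=1}^r g_{ijl}\,u_l^{m_l+1}=\kappa_{ij}\lambda,\qquad1\le j\le m_i,
\end{equation}
with $g_{ijl}$ holomorphic on $V$.

The equations with $j=m_i$ form a linear system in $u_1^{m_1},\dots,u_r^{m_r}$, whose matrix is diagonal and invertible at the comb. They are equivalent to $u_i^{m_i}=e_i\lambda$, for certain units $e_i$. Using this and dividing by $u_i^j$, we can write the other equations on $V^\circ$ as
\[
a'_{ij}:=a_{ij}-g_{ij}u_i^{m_i-j}=0,\qquad j<m_i,
\]
with $g_{ij}$ holomorphic on $V$. Put $v_i=e_i^{-1/m_i}u_i$. Then $z_3,\dots,z_r$, the $v_i$ and the $a'_{ij}$ are coordinates on $V$, in which
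\[
\Zbar_m=\{a'_{ij}=0,\ v_1^{m_1}=\dots=v_r^{m_r}\},\qquad\sigma_m=v_1^{m_1}.
\]
Indeed, the curve $v_1^{m_1}=\dots=v_r^{m_r}=\lambda$ is finite and flat over the $\lambda$-line and \'etale over $\lambda\ne0$. So it is reduced, and the part with $\lambda\neq0$ is dense in it. The locus $v=0$ in $\Zbar_m$ is $W$. The order of $\sigma_m$ along it is the length of $\CC[v]/(v_1^{m_1},\dots,v_r^{m_r})$, which is $m_1\cdots m_r$.
\end{proof}

\begin{lem}\label{lem:start}
We have $\Ifr_\beta=\deg\Zbar_1$.
\end{lem}

\begin{proof}
The Gysin restriction of $[\Fbar_\beta]$ to $y$ is represented by a combination of integral substacks $W\subset\Fbar_{\beta,y}$ of dimension $c-2$. Each has weight at least $c$, and greater than $c$ if $r\ge2$. By Lemma \ref{lem:weight}, those of nonzero degree are components of $\Zbar_1$. Every component of $\Zbar_1$ has coefficient one, because $\ev$ is smooth along the open subset $Z_1$ of the fiber.
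\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Finiteness and reducedness were proved in Section \ref{sec:osc}. Put
\[
A_r:=\sum_{\beta_1+\dots+\beta_r=\beta}\ \prod_{i=1}^r(c_{\beta_i}-1)\OC(\beta_i,X,Y).
\]
Let $1\le m\le c-2$, and let $W$ be a component of the divisor of $\sigma_m$ on $\Zbar_m$. It has dimension $c-2-m$. Its general member has $\mu\ge m+1$ if $r=1$, and $\mu\ge m$ if $r\ge2$, by Lemma \ref{lem:arg}. So $\wt(W)\ge c$. By Lemma \ref{lem:weight}, either $\deg W=0$, or $W$ is a component of $\Zbar_{m+1}$, or $W$ is a comb locus with $c-m$ teeth. By Lemma \ref{lem:mult}, all these comb loci occur, with multiplicity $\prod(c_{\beta_i}-1)$. A collection of $r$ teeth has $r!/|\Gamma|$ orderings, and hence
\[
m\deg\Zbar_m=\deg\Zbar_{m+1}+\frac{A_{c-m}}{(c-m)!}.
\]
Divide by $m!$ and sum over $m$. With Lemma \ref{lem:start}, we find
\[
\Ifr_\beta=\frac{\OC(\beta,X,Y)}{(c-2)!}+\sum_{r=2}^{c-1}\frac{A_r}{(c-r)!\,r!}.
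\]
By induction on $c$, the number $\OC(\beta,X,Y)$ is independent of $Y$, and \eqref{eq:rec} follows.

The closed formula is obtained by Lagrange inversion. We use monomials $q^\gamma$, and discard those of degree larger than that of $\beta$. Set
\[
\varphi(z)=1+\sum_\gamma(c_\gamma-1)\OC(\gamma,X)q^\gamma z^{c_\gamma},\qquad g(t)=\sum_\gamma(c_\gamma-1)!\,\Ifr_\gamma q^\gamma t^{c_\gamma},
\]
where $\gamma$ runs over effective classes with $c_\gamma\ge2$. The recursion says that $[z^k]\varphi^k=k\,[t^k]g$ for all $k\ge1$. Change variable to $t=z/\varphi(z)$. Then $\mathrm{Res}\,t^{-k}dz/z=[z^k]\varphi^k$, so $dz/z=dt/t+dg$, that is, $z=te^{g(t)}$. Integrating by parts,
\[
[z^c]\varphi=\mathrm{Res}\,\frac{dz}{t\,z^c}=-\frac1{c-1}\mathrm{Res}\,\frac{dt}{t^2z^{c-1}}=-\frac1{c-1}[t^c]\,e^{-(c-1)g(t)}.
\]
Taking the coefficient of $q^\beta$ gives \eqref{eq:closed}.
\end{proof}

\section{Arbitrary Hypersurfaces}\label{sec:all}

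We now approximate an arbitrary hypersurface, near one point, by hypersurfaces that are not uniruled. Let $J\to X$ be the vector bundle with fibers $\mm_x/\mm_x^c$. Let $F^*_\beta\subset F_\beta$ be the open locus of maps birational onto their image, and set
\[
\mathcal I:=\{(f,j)\in F^*_\beta\times_XJ:\ f^*j\in\mm_p^{c-1}\}.
\]
It is cut out by $c-2$ equations in a space that is smooth of relative dimension $c-2$ over $J$. By Proposition \ref{prop:trans}, $\mathcal I\to J$ is \'etale at $(f,j)$ whenever $f$ osculates a hypersurface at a general point and $j$ is the jet of a local equation.

Call a jet \emph{good} if the fiber of $\mathcal I$ over it has exactly $\OC(\beta,X)$ points.

\begin{lem}\label{lem:dense}
Good jets are dense in $J$ for the classical topology.
\end{lem}

\begin{proof}
By Bertini's theorem, a jet with nonzero linear part is the jet of a local equation of a smooth irreducible hypersurface $Y'$ of high degree. We may assume that $K_{Y'}$ is ample, so that $Y'$ is not uniruled. The jets of this equation at nearby general points of $Y'$ are good, by Theorem \ref{thm:main}.
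\end{proof}

For an existence statement close to the following one, see \cite[Section 3]{JLR}.

\begin{lem}\label{lem:exist}
Every component of $F^*_\beta$ contains an immersion $f$ such that $\mathcal I\to J$ is \'etale at some point $(f,j)$.
\end{lem}

\begin{proof}
A general $f$ in the component is an immersion, by an argument of Arbarello and Cornalba \cite{AC} which we recall. If $f$ were ramified, the sections of $f^*T_X$ tangent to the image would define a distribution of rank greater than $3$ on an open subset of $\mathrm{Mor}(\PP^1,X)$. Along an integral curve $f_t$ of this distribution the image does not move. Since the $f_t$ are birational, they differ by automorphisms of $\PP^1$. So the rank is at most $3$, a contradiction.

The normal bundle of $f$ is $N=\bigoplus_k\OO(d_k)$, with $d_k\ge0$ and $\sum d_k=c-2$. Let $w$ be an affine coordinate centered at $p$. For a suitable local frame $e_k$, the tangent space $H^0(N(-p))$ to the fiber of $\ev$ has the basis $w^le_k$, $1\le l\le d_k$. Choose coordinates $(w,x_1,\dots,x_{n-1})$ on $X$ in which the branch is the $w$-axis and $\partial/\partial x_k=e_k$ along it. Let $j$ be the jet of
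\[
s'=\sum_kw^{d_1+\dots+d_{k-1}}x_k.
\]
Then $(f,j)\in\mathcal I$, and $ds'$ sends our basis to $w,w^2,\dots,w^{c-2}$. So the equations of $\mathcal I$ have independent differentials along the fiber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $y\in Y$ be general, let $j$ be the jet of $s$ at $y$, and let $f^1,\dots,f^\nu$ be the osculating curves at $y$. The points $(f^a,j)$ have disjoint neighborhoods in $\mathcal I$, each mapped isomorphically onto a neighborhood of $j$. Lemma \ref{lem:dense} gives $\nu\le\OC(\beta,X)$.

Since $\Fbar^*_\beta$ is compact, the inequality is strict if and only if there is a sequence
\begin{equation}\label{eq:seq}
(f_k,j_k)\in\mathcal I,\qquad j_k\text{ good},\qquad(f_k,j_k)\to(g,j),
\end{equation}
where $g\in\Fbar^*_{\beta,y}$ is not an osculating curve.

Suppose that no curve $R$ as in the statement passes through $y$. Then a limit $g$ as in \eqref{eq:seq} has finite contact $\mu$. Represent $j_k$ by polynomials in the chart which converge to $s$. Lemma \ref{lem:arg} gives $\mu\ge c-1$. By Proposition \ref{prop:key}, $g$ has one tooth and no tails, and it is osculating. So $\nu=\OC(\beta,X)$.

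Conversely, suppose that the curves $R$ pass through general points of $Y$. Fix one that meets the open set of general points, and let $y$ be a general point of it. The map to $\Mbar_{0,0}(X,\beta)$ is flat, so membership in $\Fbar^*_\beta$ does not depend on the position of the marked point. Hence there is $g\in\Fbar^*_{\beta,y}$ which is an immersion at $p$ and maps the component through $p$ onto $R$. It is not an osculating curve.

Take a component of $\Fbar^*_\beta$ through $g$, and let $F'$ be its open subset of maps that are immersions at $p$. The condition $f^*j'\in\mm_p^{c-1}$ defines a vector subbundle $\mathcal I'\subset F'\times_XJ$. It is irreducible and contains $(g,j)$. By Lemma \ref{lem:exist}, a dense open subset of $\mathcal I'$ lies in $\mathcal I$ and is \'etale over $J$. By Lemma \ref{lem:dense}, its points over good jets are dense in $\mathcal I'$. This provides a sequence \eqref{eq:seq}, and the inequality is strict.
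\end{proof}

\section{Applications}\label{sec:app}

The alternating sum \eqref{eq:closed} does not show when osculating curves exist. The results of Section \ref{sec:all} do.

\begin{cor}
We have $\OC(\beta,X)>0$ if and only if $\beta$ is the class of a free map which is birational onto its image.
\end{cor}

\begin{proof}
Osculating curves are free and birational. Conversely, if $F^*_\beta\neq\emptyset$, then the image of $\mathcal I$ contains an open subset of $J$ by Lemma \ref{lem:exist}. So it contains a good jet.
\end{proof}

\begin{cor}
An irreducible hypersurface $Y\subset\PP^n$ has exactly $\OC(d,\PP^n)$ osculating curves of degree $d$ at a general point if and only if it is not covered by rational curves of degree at most $d$.
\end{cor}

\begin{proof}
The space $\Mbar_{0,1}(\PP^n,d)$ is irreducible and equals $\Fbar^*_d$. A rational curve of degree at most $d$ is completed to a stable map of degree $d$ by attaching lines. Apply Theorem \ref{thm:all}.
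\end{proof}

This settles the problem for every smooth hypersurface of $\PP^n$. If its degree $e$ is at least $n+1$, or if $(e,d)=(n,1)$, then the number is $\OC(d,\PP^n)$, by adjunction. In the other cases $ed<(n+1)d-1$ and the number is zero.

\subsection{Computation of the free descendants}

The next statement shows that Theorem \ref{thm:main} contains the theorem of \cite{Mur}. A reduction of point descendants to the main component, under additional hypotheses on $X$, is also used in \cite{PD}.

\begin{prop}
Suppose that $c_1(X)$ is positive on every rational curve, as happens when $X$ is Fano. Then
\[
\Ifr_\beta=\int_{[\Mbar_{0,1}(X,\beta)]^{virt}}\ev^*(\mathrm{pt})\,\psi^{c_\beta-2}.
\]
\end{prop}

\begin{proof}
Let $y$ be a general point of a hypersurface that is not uniruled. By Proposition \ref{prop:trans} and the hypothesis, the conclusion of Proposition \ref{prop:key} holds on the whole of $\Mbar_{0,1}(X,\beta)_y$. Therefore so does Lemma \ref{lem:weight}. The virtual class restricts to the fundamental class on $F_\beta$. So the proof of Lemma \ref{lem:start} shows that the integral is $\deg\Zbar_1$.
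\end{proof}

\begin{prop}\label{prop:toric}
Let $X$ be any smooth projective toric variety, with invariant prime divisors $D_1,\dots,D_N$. Let $c_\beta\ge2$ and $d_i=D_i\cdot\beta$. Then
\[
\Ifr_\beta=\frac1{d_1!\cdots d_N!}
\]
if all $d_i\ge0$, and $\Ifr_\beta=0$ otherwise.
\end{prop}

\begin{proof}
If some $d_i<0$, there is no free curve of class $\beta$. Assume that all $d_i\ge0$, and note that $c=\sum d_i$. By equivariance we may compute in the fiber of $\ev$ over the identity $1$ of the torus. A map $f$ of class $\beta$ with $f(\infty)=1$ is determined by the divisors $f^*D_i$. These range over an open subset of $\prod_i\mathrm{Sym}^{d_i}\CC$ containing all configurations of $c$ distinct points \cite{Cox}. All such maps are free.

Labelling the $c$ points embeds $M_{0,c+1}$ in $\Mbar_{0,c+1}(X,\beta)$. The closure $\widetilde F$ has a forgetful map of degree $\prod d_i!$ to $\Fbar_{\beta,1}$, and a birational one to $\Mbar_{0,c+1}$. We claim that neither stabilization contracts the component through $p$. Then the two classes $\psi$ at $p$ have the same pullback to $\widetilde F$, and the result follows from $\int_{\Mbar_{0,c+1}}\psi_1^{c-2}=1$.

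Let $C'$ be a noncontracted component of a member of $\widetilde F$, whose image contains $1$. It has at least two points $q$ over $\bigcup D_i$, because every morphism from $\mathbb A^1$ to a torus is constant. At such a point some character has a zero or a pole. By the argument principle on nearby curves, $q$ is either one of the $c$ markings or a node leading to one of them. This proves the claim if $p$ lies on a noncontracted component.

Otherwise $p$ lies in a maximal contracted subtree. This subtree is mapped to $1$, so it carries no other marking. By stability the component through $p$ has at least two nodes, and each of them leads to a component $C'$ as above. So this component survives both stabilizations.
\end{proof}

For $\PP^3$, formula \eqref{eq:closed} gives $2$, $27$ and $1306$ in degrees $1$, $2$ and $3$.

\begin{example}\label{ex:hirz}
Let $X$ be the Hirzebruch surface $\mathbb F_k$, $k\ge1$, and let $H$ be the class of a section with $H^2=k$. The numbers $D_i\cdot H$ are $1,1,0,k$. The only decomposition of $2H$ into several nonzero nef classes is $H+H$. So $\OC(H,\mathbb F_k)=1$ and
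\[
\OC(2H,\mathbb F_k)=\frac{(2k+2)!}{4\,(2k)!}-\frac{(k+1)^2}2=\frac{k(k+1)}2.
\]
Note that $-K_X$ is not nef for $k\ge3$. The surface $\mathbb F_2$ deforms to $\PP^1\times\PP^1$, and $2H$ becomes the class $(2,2)$. We have $\OC(2H,\mathbb F_2)=3$, whereas \eqref{eq:rec} gives $\OC((2,2),\PP^1\times\PP^1)=5$. Hence no formula in the Gromov--Witten invariants of $X$ can give $\OC(\beta,X)$ for all $X$.
\end{example}

\subsection{Uniruled hypersurfaces}

We end by showing that two smooth very ample hypersurfaces in the same linear system can have different numbers of osculating curves.

\begin{example}\label{ex:uniruled}
Let $Y\subset X=\PP^1\times\PP^1$ be the graph of a rational function $P(x)/Q(x)$ of degree $3$. Let $\beta$ be the class of the maps $u\mapsto(x(u),A(u)/B(u))$ whose components have degrees $2$ and $3$. These maps are birational onto their image, and $c_\beta-1=9=Y\cdot\beta$. Formula \eqref{eq:rec} gives $\OC(\beta,X)=15$.

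Put the point of contact at $x=u=\infty$. Let $L$ be the linear form on polynomials in $x$ of degree at most $4$ with kernel $\langle P,Q,xP,xQ\rangle$. In the cases below we can normalize it by $L(1)=1$. If $x(u)=b+u^2$, osculation means that $Q(x)A-P(x)B$ is a nonzero constant. Taking even parts in $u$ contradicts $L(1)\ne0$. So, after a unique affine change of $u$, we have $x=b+u+e/u$ with $e\ne0$. Up to scaling $A$ and $B$, the condition is
\begin{equation}\label{eq:ex}
Q(x)A(u)-P(x)B(u)=u^{-3}.
\end{equation}
For $h\in\langle u^{-5},\dots,u^5\rangle$ put
\[
\Lambda(h)=L\left(\frac{h(u)-h(e/u)}{u-e/u}\right).
\]
The left side of \eqref{eq:ex} embeds the $8$-dimensional space of pairs $(A,B)$ in $\langle u^{-3},\dots,u^6\rangle$. The image is the common kernel of the two independent forms $h\mapsto\Lambda(u^{-1}h)$ and $h\mapsto\Lambda(u^{-2}h)$. So \eqref{eq:ex} has a solution, necessarily unique, if and only if $\Lambda(u^{-4})=\Lambda(u^{-5})=0$. With $M_j=L((x-b)^j)$, this reads
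\begin{equation}\label{eq:sys}
M_3-2eM_1=0,\qquad M_4-3eM_2+e^2=0.
\end{equation}
The function $A/B$ has degree $3$ unless both $A$ and $B$ have degree at most $2$. That would imply $\Lambda(u^{-3})=0$, that is, $e=M_2$.

For general $P$ and $Q$ the form $L$ is general, since a general $L$ determines the pencil of cubics $S$ with $L(S)=L(xS)=0$. Eliminating $e$ from \eqref{eq:sys} gives the sextic
\[
4M_1^2M_4-6M_1M_2M_3+M_3^2
\]
in $b$. As $L(x^4)$ varies, it moves in a pencil with no finite base point, while $M_1,M_2,M_3$ stay fixed. So it has six distinct roots, none of which gives $e=0$ or $e=M_2$. Thus $\OC(\beta,X,Y)=6$ for a general $Y$.

Now let $P=(x-1)^3$ and $Q=(x+1)^3$. The automorphisms of $(X,Y)$ are transitive on $Y\setminus\{x=\pm1\}$, so $x=\infty$ is a general point. We have
\[
M_1=-b,\qquad M_2=b^2-\tfrac13,\qquad M_3=b-b^3,\qquad M_4=(b^2-1)^2.
\]
The solutions of \eqref{eq:sys} with $e\ne0$ are given by $b=0$, $e^2+e+1=0$ and by $b^2=-3$, $e=-2$. All have $e\ne M_2$. Thus $\OC(\beta,X,Y)=4$.
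\end{example}

\end{document}
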